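\documentclass[onecolumn,notitlepage,aps,jmp,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Ons}{\mathscr{K}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Fi}{\mathscr{I}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\mset}{\mathfrak{M}}
\newcommand{\aset}{\mathfrak{A}_0}
\newcommand{\dset}{\mathfrak{D}_+}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{Necessary and sufficient conditions for Lindblad equations to be gradient flows of quantum R\'enyi divergences}
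\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Lu and Lu proved that a primitive Lindblad equation with GNS-detailed balance is a gradient flow of every sandwiched R\'enyi divergence. We determine exactly the $(\alpha,z)$-R\'enyi divergences for which this holds. The region is strictly larger than the data processing region. We then study the detailed balance hypothesis. For sandwiched divergences of order $\alpha\ge 1/2$, the necessary condition found by Cao, Lu and Lu is also sufficient. For every $\alpha<1/3$ it is not. For every $\alpha\neq2$, GNS-detailed balance is equivalent to a gradient flow structure for two independent copies of the system. Finally, when the nonzero Bohr frequencies are nondegenerate, we characterize the equations that are gradient flows for all orders at once.
\end{abstract}

\maketitle

\section{Introduction and main results}

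A gradient flow structure expresses a dissipative dynamics as the steepest descent of an entropy. For a given open quantum system it is natural to ask which entropies can play this role, and which symmetry of the dynamics is responsible.

We consider Lindblad equations $\dot\rho_t=\Lb^\dagger(\rho_t)$ for $n\times n$ density matrices, always with a full-rank stationary state $\sigma$. The equation is \emph{primitive} if $\ker\Lb=\mathbb{C}\unit$. It satisfies \emph{GNS-detailed balance} if $\Lb$ is self-adjoint for the inner product $\tr(\sigma A^*B)$. The entropies are the following.

\begin{defn}[\cite{AD}]
For $\alpha,z>0$ with $\alpha\ne1$, the $(\alpha,z)$-R\'enyi divergence is
\[
D_{\alpha,z}(\rho\|\sigma)=\frac{\log Q(\rho\|\sigma)}{\alpha-1},\qquad
Q(\rho\|\sigma)=\tr\bigl(\sigma^{q/2}\rho^{p}\sigma^{q/2}\bigr)^z,\qquad p=\frac\alpha z,\quad q=\frac{1-\alpha}{z}.
\]
We set $D_{1,z}(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. The sandwiched divergence is $D_\alpha=D_{\alpha,\alpha}$, and the Petz divergence is $D_{\alpha,1}$.
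\end{defn}

Carlen and Maas \cite{CM17} and Mittnenzweig and Mielke \cite{MM} showed that GNS-detailed balance yields a gradient flow structure for the relative entropy. Cao, Lu and Lu \cite{CLL} extended this to $D_\alpha$ for all $\alpha>0$; see also \cite{LL} for the related $p$-divergences. They asked for which $(\alpha,z)$ their theorem remains true, and how to close the gap between their sufficient and necessary conditions. Brooks and Maas \cite{BM} closed that gap for the relative entropy.

Our first result answers the first question.

\begin{theorem}\label{thm:az}
For $\alpha,z>0$, the following are equivalent.
\begin{enumerate}
\item Every primitive Lindblad equation with GNS-detailed balance, in every dimension, is a gradient flow of $D_{\alpha,z}(\cdot\|\sigma)$.
\item The function $t\mapsto D_{\alpha,z}(\rho_t\|\sigma)$ is non-increasing along every solution of every such equation.
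\item The parameters satisfy
\begin{equation}\label{eq:region}
\alpha<1\text{ and }z\ge\alpha,\qquad\text{or}\qquad\alpha=1,\qquad\text{or}\qquad \alpha>1\text{ and }\alpha/2\le z\le\alpha .
\end{equation}
\end{enumerate}
In this case a metric is given explicitly by \eqref{eq:onsager}.
\end{theorem}

The theorem of \cite{CLL} is the line $z=\alpha$. For Petz divergences the exact range is $0<\alpha\le2$. By Zhang's theorem \cite{Zhang}, data processing holds exactly in the part of \eqref{eq:region} where $z\ge|1-\alpha|$. Theorem~\ref{thm:az} therefore covers two further regions, $\alpha\le z<1-\alpha$ and $\alpha/2\le z<\alpha-1$. On the line $z=\alpha$, monotonicity below order $1/2$ is also known for covariant channels \cite{WRTT}.

We turn to the second question. Throughout, $r=(1-\alpha)/\alpha$, and
\begin{equation}\label{eq:w}
w_\alpha(a,b)=(1-\alpha)\,\frac{a^{1+r}-b^{1+r}}{a^r-b^r},\qquad w_\alpha(a,a)=a .
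\end{equation}
The limit $w_1$ is the logarithmic mean. In an eigenbasis of $\sigma$, let $\W_\alpha$ multiply the $(k,l)$ entry of a matrix by $w_\alpha(\sigma_{kk},\sigma_{ll})$.

\begin{defn}
A Lindblad equation satisfies \emph{$\alpha$-detailed balance} if $\W_\alpha\Lb=\Lb^\dagger\W_\alpha$, that is, if $\Lb$ is self-adjoint for $\tr(A^*\W_\alpha B)$. Following \cite{CLL}, it satisfies \emph{SRD-detailed balance} if this holds for every $\alpha>0$.
\end{defn}

The orders $1$ and $2$ give BKM- and KMS-detailed balance. It is shown in \cite{CLL}, extending \cite{CM20}, that a gradient flow of $D_\alpha$ must satisfy $\alpha$-detailed balance. In view of \cite{BM} one might expect the converse at every order. This is only partly true.

\begin{theorem}\label{thm:single}
\leavevmode
\begin{enumerate}
\item Let $\alpha\ge1/2$. A primitive Lindblad equation is a gradient flow of $D_\alpha(\cdot\|\sigma)$ if and only if it satisfies $\alpha$-detailed balance.
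\item For every $0<\alpha<1/3$, there is a primitive five-level Lindblad equation with $\alpha$-detailed balance along which $D_\alpha(\cdot\|\sigma)$ can increase. In particular, it is not a gradient flow of $D_\alpha(\cdot\|\sigma)$.
\end{enumerate}
\end{theorem}

If the gradient flow structure is required for two copies of the system, then the hypothesis of \cite{CLL} is exactly the right one, including at small orders.

\begin{theorem}\label{thm:two}
Let $\alpha>0$, $\alpha\ne2$, and let $\Lb$ be primitive. The Lindblad equation generated by $\Lb\otimes\id+\id\otimes\Lb$ is a gradient flow of $D_\alpha(\cdot\|\sigma\otimes\sigma)$ if and only if $\Lb$ satisfies GNS-detailed balance.
\end{theorem}

For one copy, GNS-detailed balance is not necessary even if all orders are required. Let $\lambda_k$ be the distinct eigenvalues of $\sigma$, with arbitrary multiplicities. Call $\sigma$ \emph{nonresonant} if the ratios $\lambda_k/\lambda_l$, $k\ne l$, are pairwise distinct. This holds for every qubit state, and on an open dense set in each dimension.

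\begin{theorem}\label{thm:srd}
Let $\sigma$ be nonresonant. A primitive Lindblad equation is a gradient flow of $D_\alpha(\cdot\|\sigma)$ for every $\alpha>0$ if and only if it satisfies SRD-detailed balance. Already for $n=2$, this class contains equations without GNS-detailed balance.
\end{theorem}

\begin{remark}
We do not decide whether $\alpha$-detailed balance is sufficient for $1/3\le\alpha<1/2$. We also do not decide whether nonresonance can be dropped from Theorem~\ref{thm:srd}; it is used only for $\alpha<1/2$.
\end{remark}

{\bf Our contribution.}
\begin{enumerate}
\item The chain rules of \cite{CM17,CLL} are replaced by one identity for the Hessian of the divergence on $2\times2$ block matrices. This reduces Theorem~\ref{thm:az} to convexity in the \emph{first} argument alone. That convexity is due to Carlen and Lieb \cite{CL}; see \cite{Hiai} for its sharpness. Lifting jump operators so that they commute with an enlarged stationary state is an idea used for the relative entropy in \cite{MM}.

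\item Theorem~\ref{thm:single}(1) uses the general existence theorem of \cite{BM}. Its hypothesis is \emph{strict} entropy production, which we prove by a maximum principle on a strip. Related uses of complex interpolation appear in \cite{Beigi,Wang}. Under KMS-detailed balance, Wu \cite{Wu} showed that entropy production is strict above order $1/2$, can vanish at $1/2$, and can be negative at small orders. The counterexample in Theorem~\ref{thm:single}(2) must instead have the detailed balance of the same order at which monotonicity fails.

\item Self-adjointness for inner products other than GNS is studied in \cite{FU,AC}, and a non-GNS example that is monotone at all orders below one appears in \cite{Wu}. For Theorem~\ref{thm:srd} we decompose a general SRD generator and control each piece by the Araki--Lieb--Thirring inequality.
\end{enumerate}

Section~\ref{sec:pre} collects preliminaries. Theorem~\ref{thm:az} is proved in Sec.~\ref{sec:az}, Theorem~\ref{thm:single} in Sec.~\ref{sec:single}, and Theorems~\ref{thm:two} and~\ref{thm:srd} in Sec.~\ref{sec:rel}. Open questions are listed in Sec.~\ref{sec:end}.

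\section{Preliminaries}\label{sec:pre}

{\bf Notations:} $\mset$ is the space of $n\times n$ matrices, with $\ip AB=\tr(A^*B)$ and Schatten (quasi-)norms $\|\cdot\|_s$. The traceless Hermitian matrices form $\aset$, and the full-rank density matrices form $\dset$. Matrix units are $E_{kl}$, the identity super-operator is $\id$, and $\dagger$ denotes the adjoint of a super-operator. We write $\Gamma(A)=\sigma^{1/2}A\sigma^{1/2}$ and $\Delta(A)=\sigma A\sigma^{-1}$. The eigenspace of $\Delta$ for $e^\nu$ is $\mset_\nu$, with orthogonal projection $P_\nu$.

\subsection{Gradient flow dynamics}

A Lindblad equation is a \emph{gradient flow} of a functional $E$ on $\dset$ if
\begin{equation}\label{eq:gf}
\Lb^\dagger(\rho)=-\Ons_\rho\Bigl(\frac{\delta E}{\delta\rho}\Bigr),\qquad\rho\in\dset,
\end{equation}
for a smooth family of strictly positive operators $\Ons_\rho$ on $\aset$, extended by $\Ons_\rho(\unit)=0$. The Riemannian metric is then $\ip{A}{\Ons_\rho^{-1}B}$. We use the following special case of \cite[Theorem 1.1]{BM}.

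\begin{theorem}[Brooks and Maas]\label{thm:BM}
Let $X$ be a vector field and $E$ a function on an open subset of $\mathbb{R}^d$, both real analytic. Suppose that $X$ and $dE$ vanish at $x_0$, that $dE(X)>0$ at all other points, and that $\operatorname{Hess}E(x_0)$ is nondegenerate. Suppose also that $\operatorname{Hess}E(x_0)(u,v)=\bar g(DX(x_0)u,v)$ for some scalar product $\bar g$. Then $X$ is the gradient of $E$ for a smooth Riemannian metric.
\end{theorem}

\subsection{Lindblad equations and detailed balance}

Every Lindblad generator can be written as
\begin{equation}\label{eq:gksl}
\Lb^\dagger(\rho)=\sum_mR_m\rho R_m^*+G\rho+\rho G^*,\qquad \sum_mR_m^*R_m+G+G^*=0 .
\end{equation}
Equivalently \cite{GKS}, $\tr\Lb^\dagger(\cdot)=0$, and in the unique expansion $\Lb^\dagger(\rho)=\sum_{a,b}c_{ab}E_a\rho E_b^*$ over matrix units, the form $c$ is Hermitian and nonnegative on traceless matrices. From \eqref{eq:gksl},
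\[
\Lb(A^*A)-\Lb(A^*)A-A^*\Lb(A)=\sum_m[R_m,A]^*[R_m,A].
\]
Pairing with $\sigma$ gives
\begin{equation}\label{eq:carre}
-2\re\ip{A\sigma}{\Lb A}=\sum_m\bigl\|[R_m,A]\sigma^{1/2}\bigr\|_2^2 .
\end{equation}

Under GNS-detailed balance, Alicki's theorem \cite{Alicki}, in the form of \cite[Theorem 3.1]{CM17}, gives
\begin{equation}\label{eq:gns}
\Lb^\dagger(\rho)=\sum_je^{-\omega_j/2}\bigl(2V_j\rho V_j^*-\{V_j^*V_j,\rho\}\bigr)
=\sum_j\bigl[e^{-\omega_j/2}V_j\rho-e^{\omega_j/2}\rho V_j,\;V_j^*\bigr].
\end{equation}
Here $\Delta V_j=e^{-\omega_j}V_j$, and the family $(V_j,\omega_j)$ is invariant under $(V,\omega)\mapsto(V^*,-\omega)$. The kernel of $\Lb$ is the commutant of the $V_j$.

Let $\Lb^\sharp=\Gamma^{-1}\Lb^\dagger\Gamma$. KMS-detailed balance means $\Lb=\Lb^\sharp$. GNS-detailed balance is equivalent to $\Lb=\Lb^\sharp$ together with $[\Lb,\Delta]=0$ \cite{CM17}. By homogeneity, $\W_\alpha=\Gamma g_\alpha(\log\Delta)$, where
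\[
g_\alpha(\nu)=(1-\alpha)\frac{\sinh(\nu/2\alpha)}{\sinh((1-\alpha)\nu/2\alpha)},\qquad g_1(\nu)=\frac{\sinh(\nu/2)}{\nu/2}.
\]
Thus $\alpha$-detailed balance reads
\begin{equation}\label{eq:adb}
g_\alpha(\log\Delta)\,\Lb=\Lb^\sharp\,g_\alpha(\log\Delta),
\end{equation}
and it follows from GNS-detailed balance. The function $g_\alpha$ is positive and even, and $g_2=1$. For $\alpha\neq2$ it is strictly monotone on $[0,\infty)$, because $x\coth x$ is strictly increasing there and $|1-\alpha|\ne1$.

Since $e^{t\Lb}$ is bounded, a generator that is self-adjoint for some inner product is negative semidefinite for it. Consequently, adding a positive multiple of the depolarizing generator $A\mapsto\tr(\sigma A)\unit-A$ preserves each of these detailed balance conditions and makes the equation primitive.

\subsection{Derivatives of the divergences}

For strictly positive matrices $A,S$ of any size, put $F(A\|S)=Q(A\|S)/(\alpha-1)$. For $\alpha=1$, put $F(A\|S)=\tr A(\log A-\log S)$ and $Q=1$. Let $F'$ be the gradient of $F$ in $A$. Let $F''$ be the derivative of $F'$, extended complex linearly to all matrices. Then $\delta D_{\alpha,z}/\delta\rho=F'/Q$.

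In the sandwiched case we use the variable $\varrho=(\sigma^{r/2}\rho\sigma^{r/2})^\alpha$. For $\alpha\ne1$,
\begin{equation}\label{eq:grad}
\rho=\sigma^{-r/2}\varrho^{1+r}\sigma^{-r/2},\qquad F'(\rho\|\sigma)=\frac{\alpha}{\alpha-1}\,\sigma^{r/2}\varrho^{-r}\sigma^{r/2}.
\end{equation}
If $\rho$ and $\sigma$ are diagonal, the divided difference formula for the derivative of $t^{\alpha-1}$ (of $\log t$ if $\alpha=1$) gives
\begin{equation}\label{eq:hess}
\bigl(F''(\rho\|\sigma)Y\bigr)_{kl}=\alpha\Bigl(\frac{\sigma_{kk}\sigma_{ll}}{\varrho_{kk}\varrho_{ll}}\Bigr)^{r}\frac{Y_{kl}}{w_\alpha(\varrho_{kk},\varrho_{ll})}.
\end{equation}
In particular $F''(\sigma\|\sigma)=\alpha\W_\alpha^{-1}$. The entropy production is
\[
\Fi_\alpha(\rho)=-\ip{\frac{\delta D_\alpha(\rho\|\sigma)}{\delta\rho}}{\Lb^\dagger\rho}.
\]

\section{Lindblad equations as gradient flows of $(\alpha,z)$-R\'enyi divergences}\label{sec:az}

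The proof rests on two lemmas, which are proved at the end of the section.

\subsection{Proof of Theorem \ref{thm:az}}

\begin{lemma}\label{lem:convex}
Under \eqref{eq:region}, the operator $F''(A\|S)$ is strictly positive for all $A,S>0$.
\end{lemma}

For $\omega\in\mathbb{R}$, write $\rho^\omega=e^{\omega/2}\rho\oplus e^{-\omega/2}\rho$, and define $\sigma^\omega$ in the same way.

\begin{lemma}[Chain rule]\label{lem:chain}
There is an operator $\Hs_{\rho,\omega}$ on $\mset$ such that
\[
F''(\rho^\omega\|\sigma^\omega)\begin{pmatrix}0&Y\\0&0\end{pmatrix}=\begin{pmatrix}0&\Hs_{\rho,\omega}Y\\0&0\end{pmatrix},
\qquad(\Hs_{\rho,\omega}Y)^*=\Hs_{\rho,-\omega}(Y^*).
\]
If $\Delta V=e^{-\omega}V$, then
\begin{equation}\label{eq:chain}
\Hs_{\rho,\omega}\bigl(e^{-\omega/2}V\rho-e^{\omega/2}\rho V\bigr)=[V,F'(\rho\|\sigma)].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:az}]
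$(3)\Rightarrow(1)$. By the lemmas, $\Hs_{\rho,\omega}$ is strictly positive and smooth in $\rho$. Define
\begin{equation}\label{eq:onsager}
\Ons_\rho(A)=Q(\rho\|\sigma)\sum_j\bigl[V_j^*,\;\Hs_{\rho,\omega_j}^{-1}[V_j,A]\bigr].
\end{equation}
Its values are traceless, and it preserves Hermiticity by the symmetry $(V,\omega)\mapsto(V^*,-\omega)$. Moreover,
\[
\ip{A}{\Ons_\rho A}=Q\sum_j\ip{[V_j,A]}{\Hs_{\rho,\omega_j}^{-1}[V_j,A]},
\]
which by primitivity is positive unless $A\in\mathbb{C}\unit$. Finally, \eqref{eq:chain} and \eqref{eq:gns} give $\Ons_\rho(F'/Q)=-\Lb^\dagger\rho$.

$(1)\Rightarrow(2)$ is immediate from \eqref{eq:gf} for full-rank solutions, and follows for the others by continuity.

$(2)\Rightarrow(3)$. Suppose that \eqref{eq:region} fails, and let $\epsilon=\operatorname{sign}(\alpha-1)$. Then $\epsilon t^p$ is not operator convex. So there are $A,B>0$ and a vector $v$ such that, with $C=(A+B)/2$,
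\[
2\epsilon\ip v{C^pv}>\epsilon\ip v{(A^p+B^p)v}.
\]
Put $A_1=A\oplus B$, $A_2=B\oplus A$, $A_0=C\oplus C$, $u=v\oplus v$, and $S=(uu^*+\delta\unit)^{1/q}$. As $\delta\downarrow0$, we have $Q(A_i\|S)\to\ip u{A_i^pu}^z$. Hence for small $\delta$,
\begin{equation}\label{eq:nonconvex}
\epsilon Q(A_0\|S)>\epsilon Q(A_i\|S),\qquad i=1,2 .
\end{equation}

Take $\sigma\propto S\oplus S$ and $\rho_0\propto A_1\oplus A_2$, and let $U$ exchange the two summands. Since $U$ commutes with $\sigma$, the generator $\Lb(X)=UXU-X$ satisfies GNS-detailed balance. The solution converges to $A_0\oplus A_0$, with the same normalizing factor as $\rho_0$. Since $Q$ is additive on direct sums, \eqref{eq:nonconvex} gives $D_{\alpha,z}(\rho_t\|\sigma)>D_{\alpha,z}(\rho_0\|\sigma)$ for some $t$. This persists after adding a small depolarizing term, which makes the equation primitive.
\end{proof}

\subsection{Proof of Lemmas}

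\begin{proof}[Proof of Lemma \ref{lem:convex}]
For $\alpha=1$, $F''$ is the derivative of the matrix logarithm, which is strictly positive. For $\alpha\ne1$ we follow the variational method of \cite{CL} and keep track of strictness.

Let $\epsilon=\operatorname{sign}(\alpha-1)$ and fix a Hermitian $Y\ne0$. Put $B=(A+tY)^p$ and $M=S^{q/2}BS^{q/2}$, and let dots denote derivatives at $t=0$. We must show $\epsilon\ddot Q>0$. By \eqref{eq:region}, $\epsilon t^p$ is operator convex, so $\epsilon\ddot B\ge0$. For $s>0$, $s\ne1$, the Hessian of $X\mapsto\tr X^s$ is definite, with the sign of $s-1$. If $p\neq1$, it follows that $\tr\ddot B\ne0$, and therefore
\begin{equation}\label{eq:strict}
\epsilon\tr(X\ddot M)>0\qquad\text{for every }X>0 .
\end{equation}

\emph{Case (I): $(\alpha-1)(z-1)\ge0$.} We have
\[
\epsilon\ddot Q=\epsilon z\tr(M^{z-1}\ddot M)+\epsilon\operatorname{Hess}(\tr X^z)\big|_{X=M}(\dot M,\dot M),
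\]
and both terms are nonnegative. If $p\ne1$, the first is positive. If $p=1$, then $z=\alpha\ne1$ and $\dot M\ne0$, so the second is positive.

\emph{Case (II): $(\alpha-1)(z-1)<0$.} Now $p\ne1$ and $\theta=(z-1)/(z-\alpha)\in(0,1)$. For $Z>0$ define
\[
\Psi(A,Z)=z\tr\bigl(S^{q/2}A^pS^{q/2}Z^{1-p}\bigr)+(1-z)\tr Z^{1/\theta}.
\]
At $Z=M^{z\theta}$ we have $\Psi=Q$ and $\partial_Z\Psi=0$, because $z\theta(1-p)=z-1$. Thus $\ddot Q$ equals the Hessian of $\Psi$ in the direction $(Y,\dot Z)$.

The first term of $\epsilon\Psi$ is jointly convex. Indeed, $(A,Z)\mapsto\tr(X^*A^pXZ^{1-p})$ is jointly concave for $0<p<1$ \cite{Lieb} and jointly convex for $1<p\le2$ \cite{Ando}. The second term of $\epsilon\Psi$ has positive definite Hessian in $Z$, since $\epsilon(1-z)>0$ and $1/\theta>1$. So $\epsilon\ddot Q>0$ if $\dot Z\ne0$. If $\dot Z=0$, then $\epsilon\ddot Q=\epsilon z\tr(Z^{1-p}\ddot M)>0$ by \eqref{eq:strict}.
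\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
$F$ is invariant under simultaneous unitary conjugation of its arguments. Hence, for unitary $U$ commuting with $\sigma^\omega$,
\begin{equation}\label{eq:cov}
F'(UAU^*\|\sigma^\omega)=UF'(A\|\sigma^\omega)U^* .
\end{equation}
The choice $U=\unit\oplus e^{it}\unit$ shows that $F'(\rho^\omega\|\sigma^\omega)$ is block diagonal, and that $F''(\rho^\omega\|\sigma^\omega)$ preserves the upper right corner. This defines $\Hs_{\rho,\omega}$. Taking adjoints and exchanging the two blocks gives the formula for $(\Hs_{\rho,\omega}Y)^*$.

Since $F$ is additive on direct sums and jointly homogeneous of degree one,
\[
F'(\rho^\omega\|\sigma^\omega)=F'(\rho\|\sigma)\oplus F'(\rho\|\sigma).
\]
Differentiating \eqref{eq:cov} along $U=e^{tT}$ gives
\[
F''(\rho^\omega\|\sigma^\omega)[T,\rho^\omega]=[T,F'(\rho^\omega\|\sigma^\omega)]
\]
for anti-Hermitian $T$ commuting with $\sigma^\omega$. By linearity, this holds for every $T$ commuting with $\sigma^\omega$. If $\Delta V=e^{-\omega}V$, then $T=\left(\begin{smallmatrix}0&V\\0&0\end{smallmatrix}\right)$ is such a matrix, and the upper right corner of the identity is \eqref{eq:chain}.
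\end{proof}

\section{Sufficiency of the necessary condition}\label{sec:single}

From now on $z=\alpha$. We first reduce the problem to the sign of $\Fi_\alpha$, then prove positivity for $\alpha\ge1/2$, and finally construct the counterexample.

\subsection{Reduction to entropy production}

\begin{prop}\label{prop:crit}
Let $\alpha>0$. Every Lindblad equation that is a gradient flow of $D_\alpha(\cdot\|\sigma)$ satisfies $\alpha$-detailed balance. Conversely, a primitive equation with $\alpha$-detailed balance is such a gradient flow if $\Fi_\alpha(\rho)>0$ for all $\rho\in\dset\setminus\{\sigma\}$.
\end{prop}

\begin{proof}
The first statement is from \cite{CLL}. We recall the argument to show that it does not need primitivity. Since $F'(\sigma\|\sigma)$ is a multiple of $\unit$, linearizing \eqref{eq:gf} at $\sigma$ gives $\Lb^\dagger A=-\alpha\Ons_\sigma\W_\alpha^{-1}A$ on $\aset$. So $\ip{\W_\alpha^{-1}B}{\Lb^\dagger A}$ is symmetric in $A,B\in\aset$. It vanishes if $A=\sigma$ or $B=\sigma$. Hence $\W_\alpha^{-1}\Lb^\dagger$ is self-adjoint, which is $\alpha$-detailed balance.

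For the converse, apply Theorem~\ref{thm:BM} to $X(\rho)=-\Lb^\dagger\rho$. The Hessian of $D_\alpha$ at $\sigma$ is the scalar product $H(A,B)=\alpha\ip{A}{\W_\alpha^{-1}B}$ on $\aset$. By detailed balance and primitivity, $-\Lb^\dagger$ is strictly positive on $(\aset,H)$. We may therefore take $\bar g(A,B)=H((-\Lb^\dagger)^{-1}A,B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single} for $\alpha\ge1/2$}

Fix $\varrho>0$ and a representation \eqref{eq:gksl}. For $\zeta\in\mathbb{C}$, define
\[
u(\zeta)=\varrho^{-\zeta}\sigma^\zeta,\qquad \phi_m(\zeta)=u(\zeta)R_mu(\zeta)^{-1}\varrho^{1/2},
\]
\[
N(\zeta)=\sum_m\|\phi_m(\zeta)\|_2^2+2\re\tr\bigl(\varrho\,\sigma^\zeta G\sigma^{-\zeta}\bigr).
\]
For real $s$, cyclicity of the trace gives $N(s)=\ip{\sigma^s\varrho^{-2s}\sigma^s}{\Lb^\dagger(\sigma^{-s}\varrho^{1+2s}\sigma^{-s})}$. Together with \eqref{eq:grad}, this yields
\begin{equation}\label{eq:IN}
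\Fi_\alpha(\rho)=\frac{N(r/2)}{r\tr\varrho}\quad(\alpha\ne1),\qquad \Fi_1(\rho)=\frac12N'(0),
\end{equation}
where $N'$ is the derivative along the real axis. The degenerate case is
\begin{equation}\label{eq:deg}
[R_m,u(\zeta)]=0\qquad\text{for all $m$ and all $\zeta$}.
\end{equation}

\begin{lemma}\label{lem:N}
The function $N$ vanishes on the lines $\re\zeta=0$ and $\re\zeta=-1/2$. For real $s$,
\begin{equation}\label{eq:refl}
N(s)+N(-s)=\sum_m\|\phi_m(s)-\phi_m(-s)\|_2^2 .
\end{equation}
If \eqref{eq:deg} fails, then $N<0$ on $(-1/2,0)$ and $N'(0)>0$. If $N$ depends only on $\re\zeta$, then $N(s)\ge0$ for each $s>0$, and equality implies \eqref{eq:deg}.
\end{lemma}

\begin{proof}
With $\varrho_t=\sigma^{-it}\varrho\sigma^{it}$, we have
\[
N(it)=\tr\bigl(\varrho_t\Lb(\unit)\bigr)=0,\qquad N(-\tfrac12+it)=\tr\bigl(\varrho_t\Gamma^{-1}\Lb^\dagger(\sigma)\bigr)=0 .
\]
Identity \eqref{eq:refl} follows by expanding the squares and using
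\[
\sum_m\ip{\phi_m(-s)}{\phi_m(s)}=\sum_m\tr\bigl(\varrho\,\sigma^sR_m^*R_m\sigma^{-s}\bigr)=-\tr\bigl(\varrho\,\sigma^s(G+G^*)\sigma^{-s}\bigr).
\]

The $\phi_m$ are entire, so the Laplacian of $N$ is $4\sum_m\|\phi_m'\|_2^2\ge0$. Also, $N$ is bounded on the strip $-1/2\le\re\zeta\le0$. By the Phragm\'en--Lindel\"of principle, $N\le0$ there. If $N$ vanishes at an interior point, then it vanishes on the whole strip. In that case each $\phi_m$ is constant, which is \eqref{eq:deg}. Otherwise $N<0$ in the open strip, and Hopf's boundary lemma gives $N'(0)>0$.

In both cases $N'(0)\ge0$. If $N$ depends only on $\re\zeta$, then it is convex on $\mathbb{R}$, so $N(s)\ge sN'(0)$. This proves the last statement.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\Lb$ be primitive with $\alpha$-detailed balance. Then \eqref{eq:deg} implies $\varrho\propto\sigma$. If $\alpha=1/2$, the same conclusion holds whenever all $R_m$ commute with $\Gamma^{-1}(\varrho)$.
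\end{lemma}

\begin{proof}
Since $\Lb$ is self-adjoint and negative semidefinite for the weight $\W_\alpha$, and primitive,
\begin{equation}\label{eq:ker}
\re\ip{\W_\alpha A}{\Lb A}=0\quad\Longrightarrow\quad A\in\mathbb{C}\unit .
\end{equation}
Let $A=u'(0)=\log\sigma-\log\varrho$. Under \eqref{eq:deg}, each $R_m$ commutes with $u(\zeta)^{-1}u'(\zeta)=\sigma^{-\zeta}A\sigma^\zeta$ for all $\zeta$. Hence it commutes with every component $A_\nu=P_\nu A$. Now $\W_\alpha A_\nu$ is a positive multiple of $A_\nu\sigma$. By \eqref{eq:carre} and \eqref{eq:ker}, every $A_\nu$ is scalar, and so is $A$.

For $\alpha=1/2$ we have $\W_\alpha Z=\frac12\{\sigma,Z\}$. For the Hermitian matrix $Z=\Gamma^{-1}(\varrho)$, this gives $\ip{\W_\alpha Z}{\Lb Z}=\re\ip{Z\sigma}{\Lb Z}$. The right side vanishes by \eqref{eq:carre}, so $Z$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}(1)]
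Assume $\alpha$-detailed balance and let $\rho\ne\sigma$, so that $\varrho$ is not a multiple of $\sigma$. By Proposition~\ref{prop:crit}, it suffices to prove $\Fi_\alpha(\rho)>0$. By Lemma~\ref{lem:rigid}, \eqref{eq:deg} fails. We apply \eqref{eq:IN} and Lemma~\ref{lem:N}.

If $\alpha>1$, then $-1<r<0$ and $N(r/2)<0$. If $\alpha=1$, then $N'(0)>0$. If $1/2<\alpha<1$, then $0<r<1$, and \eqref{eq:refl} gives $N(r/2)\ge-N(-r/2)>0$.

If $\alpha=1/2$, then $N(1/2)=\sum_m\|\phi_m(1/2)-\phi_m(-1/2)\|_2^2$, and
\[
\phi_m(1/2)-\phi_m(-1/2)=\varrho^{-1/2}\sigma^{1/2}\,[R_m,\Gamma^{-1}(\varrho)]\,\sigma^{1/2}.
\]
By Lemma~\ref{lem:rigid}, these matrices are not all zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single} for $\alpha<1/3$}

We take the direct sum of two systems with GNS-detailed balance and correlate their jumps. The divergence will increase through the coherence between the summands. By homogeneity we may work with unnormalized $\rho$ and $\sigma$.

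Here $r>2$. Write $w=w_\alpha$. It extends continuously by $w(a,0)=w(0,a)=(1-\alpha)a$, and
\begin{equation}\label{eq:sub}
w(a,c)-(1-\alpha)a=(1-\alpha)\,c^r\,\frac{a-c}{a^r-c^r}.
\end{equation}

\medskip\noindent{\bf Step (I): The first summand.}
Choose $\kappa\in(0,1)$ with $\kappa^{r-2}<1/9$. On $\mathbb{C}^2$, let $\sigma_1=\diag(1,\kappa)$ and
\[
R_1=E_{12}+\kappa\unit,\qquad R_2=\sqrt\kappa\,(E_{21}+\unit),\qquad
K_1=\sum_{m=1}^2R_m^*R_m=\begin{pmatrix}2\kappa+\kappa^2&2\kappa\\2\kappa&1+\kappa+\kappa^2\end{pmatrix}.
\]
Put $\Lb_1^\dagger(\rho)=\sum_mR_m\rho R_m^*-\frac12\{K_1,\rho\}$. The scalar parts of $R_1$ and $R_2$ contribute $\pm\frac\kappa2[E_{12}-E_{21},\rho]$, and these cancel. So $\Lb_1$ is the generator with jumps $E_{12}$ and $\sqrt\kappa E_{21}$, which has GNS-detailed balance for $\sigma_1$. In particular,
\begin{equation}\label{eq:stat}
\sum_mR_m\sigma_1R_m^*=\tfrac12\{K_1,\sigma_1\}.
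\end{equation}

Let $D=\diag(d_1,d_2)=w(\sigma_1,c)-(1-\alpha)\sigma_1$. By \eqref{eq:sub}, $d_1,d_2>0$ and $d_1/d_2\to\kappa^{r-1}<\kappa/9$ as $c\downarrow0$. Fix $c>0$ with $d_1/d_2<\kappa/9$. Then
\[
\det\{K_1,D\}\le36\kappa\,d_1d_2-4\kappa^2d_2^2<0 .
\]
Hence there is $\chi\in\mathbb{C}^2$ with $\re\ip\chi{K_1D\chi}<0$.

\medskip\noindent{\bf Step (II): The second summand and the off-diagonal block.}
On $\mathbb{C}^3$, with indices $0,1,2$, let $\sigma_2=\diag(1,\delta,\delta)$. Let $\Lb_2$ have jumps $\sqrt\gamma E_{0m}$ and $\sqrt{\gamma\delta}E_{m0}$, $m=1,2$, and no Hamiltonian. It has GNS-detailed balance for $\sigma_2$, and its anticommutator term is $-\frac12\{K_2,\cdot\}$ with $K_2=\gamma\diag(2\delta,1,1)$. On $2\times3$ matrices, define
\[
\Mo(Y)=\sqrt\gamma\sum_{m=1}^2\bigl(R_mYE_{m0}+\delta R_m^*YE_{0m}\bigr)-\tfrac12K_1Y-\tfrac12YK_2-\varepsilon Y .
\]
For $s>0$, let $\mathcal{S}_s$ multiply the $(k,l)$ entry by $w((\sigma_1)_{kk},s(\sigma_2)_{ll})$.

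Take $Y$ with columns $w(\sigma_1,c)\chi$ and $\gamma^{-1/2}(1-\alpha)\sigma_1R_m^*\chi$, $m=1,2$. At $\delta=0$, the columns of $\mathcal{S}_c^{-1}Y$ are $\chi$ and $\gamma^{-1/2}R_m^*\chi$. So at $\delta=0$,
\begin{align*}
\re\ip{\mathcal{S}_c^{-1}Y}{\Mo Y}
&=\frac{1-\alpha}2\sum_m\ip\chi{R_m\sigma_1R_m^*\chi}-\frac12\re\ip\chi{K_1w(\sigma_1,c)\chi}+O(\varepsilon+\gamma^{-1})\\
&=-\frac12\re\ip\chi{K_1D\chi}+O(\varepsilon+\gamma^{-1}),
\end{align*}
by \eqref{eq:stat}. Fix $\gamma$ large and $\varepsilon>0$ small so that this is positive. By continuity, for all small $\delta>0$,
\begin{equation}\label{eq:viol}
\re\ip{\mathcal{S}_c^{-1}Y}{\Mo Y}>0 .
\end{equation}

\medskip\noindent{\bf Step (III): A generator with $\alpha$-detailed balance.}
Let $\sigma=\sigma_1\oplus\beta\sigma_2$ and $\Mo_\beta=\frac12(\Mo+\mathcal{S}_\beta\Mo^\dagger\mathcal{S}_\beta^{-1})$. Then $\Mo_\beta\mathcal{S}_\beta$ is self-adjoint. For fixed $\delta>0$ and $\beta\to\infty$, the operator $\mathcal{S}_\beta/((1-\alpha)\beta)$ converges to $X\mapsto X\sigma_2$. The map $X\mapsto\Mo(X\sigma_2)$ is self-adjoint, since $\sigma_2E_{m0}=\delta E_{m0}$ and $\sigma_2E_{0m}=E_{0m}$. Therefore $\Mo_\beta\to\Mo$.

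With $\hat\sigma_i=\sigma_i/\tr\sigma_i$, define
\[
\Lb^\dagger\begin{pmatrix}\rho_1&X\\X'^*&\rho_2\end{pmatrix}=
\begin{pmatrix}\Lb_1^\dagger\rho_1+\varepsilon(\hat\sigma_1\tr\rho_1-\rho_1)&\Mo_\beta X\\(\Mo_\beta X')^*&\Lb_2^\dagger\rho_2+\varepsilon(\hat\sigma_2\tr\rho_2-\rho_2)\end{pmatrix}.
\]
This map has traceless values and annihilates $\sigma$. The operator $\Lb^\dagger\W_\alpha$ preserves the four blocks and is self-adjoint on each. So $\alpha$-detailed balance holds.

It remains to check the form \eqref{eq:gksl}. Put $U_m=R_m\oplus\sqrt\gamma E_{0m}$ and $U_m'=\sqrt\delta R_m^*\oplus\sqrt{\gamma\delta}E_{m0}$. Then
\[
\Lb^\dagger\rho+\tfrac12\{K_1\oplus K_2,\rho\}+\varepsilon\rho=\sum_m\bigl(U_m\rho U_m^*+U_m'\rho U_m'^*\bigr)+\Phi(\rho)+\mathcal{E}_\beta(\rho).
\]
Here $\mathcal{E}_\beta$ is the Hermiticity preserving map that acts by $\Mo_\beta-\Mo$ on the upper right block and vanishes on the diagonal blocks, and
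\[
\Phi(\rho)=\Bigl(\varepsilon\hat\sigma_1\tr\rho_1-\delta\sum_mR_m^*\rho_1R_m\Bigr)\oplus\varepsilon\hat\sigma_2\tr\rho_2 .
\]
Both maps have the form $\sum c_{ab}E_a\rho E_b^*$ with $(c_{ab})$ Hermitian, where $E_a,E_b$ run over the $13$ matrix units of the diagonal blocks. Fix $\delta>0$ so small that \eqref{eq:viol} holds and the coefficient matrix of $\Phi$ is positive definite. That matrix does not depend on $\beta$, while $\mathcal{E}_\beta\to0$. So for large $\beta$, the map $\Phi+\mathcal{E}_\beta$ is completely positive and $\Lb$ is a Lindblad generator. We fix such a $\beta$ for which \eqref{eq:viol} also holds with $\Mo_\beta$ in place of $\Mo$.

\medskip\noindent{\bf Step (IV): Increase of the divergence.}
The matrix $\bar\rho=\sigma_1\oplus c^{1+r}\beta^{-r}\sigma_2$ is stationary and corresponds to $\varrho=\sigma_1\oplus c\sigma_2$. Let $\rho=\bar\rho+s\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. The matrix $F'(\bar\rho\|\sigma)$ is diagonal, while $\Lb^\dagger\rho$ is block off-diagonal. By \eqref{eq:hess},
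\[
\ip{F'(\rho\|\sigma)}{\Lb^\dagger\rho}=2\alpha\Bigl(\frac\beta c\Bigr)^rs^2\,\re\ip{\mathcal{S}_c^{-1}Y}{\Mo_\beta Y}+O(s^3)>0
\]
for small $s\ne0$. After normalization, this says $\Fi_\alpha(\rho)<0$. Adding a small depolarizing term keeps this inequality and $\alpha$-detailed balance, and makes the equation primitive. \qed

\section{Relations between GNS- and SRD-detailed balance}\label{sec:rel}

\subsection{Two copies of the system}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Write $\Lb^{(2)}=\Lb\otimes\id+\id\otimes\Lb$. If $\Lb$ has GNS-detailed balance, then so does $\Lb^{(2)}$. It is primitive because $\Lb$ is negative semidefinite with a one-dimensional kernel. So Theorem~\ref{thm:az} applies.

Conversely, Proposition~\ref{prop:crit} shows that $\Lb^{(2)}$ satisfies \eqref{eq:adb} for $\sigma\otimes\sigma$. Let $\nu\ne\nu'$ and $\mu$ be eigenvalues of $\log\Delta$. Multiply \eqref{eq:adb} by $P_\nu\otimes P_\mu$ on the left and by $P_{\nu'}\otimes P_\mu$ on the right. The terms $\id\otimes\Lb$ and $\id\otimes\Lb^\sharp$ drop out, leaving
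\[
g_\alpha(\nu+\mu)\,P_\nu\Lb P_{\nu'}=g_\alpha(\nu'+\mu)\,P_\nu\Lb^\sharp P_{\nu'} .
\]
If $P_\nu\Lb P_{\nu'}\ne0$, the ratio $g_\alpha(\nu+\mu)/g_\alpha(\nu'+\mu)$ is independent of $\mu$. Comparing $\mu=-\nu$ with $\mu=-\nu'$ gives $g_\alpha(\nu-\nu')=g_\alpha(0)$. This contradicts strict monotonicity. Hence $[\Lb,\Delta]=0$.

Applying \eqref{eq:adb} for $\Lb^{(2)}$ to $A\otimes\unit$ gives \eqref{eq:adb} for $\Lb$, which now reads $\Lb=\Lb^\sharp$. Thus $\Lb$ has GNS-detailed balance.
\end{proof}

\subsection{All orders simultaneously}

By \eqref{eq:adb} and the properties of $g_\alpha$, SRD-detailed balance is equivalent to
\begin{equation}\label{eq:srd}
\Lb=\Lb^\sharp\qquad\text{and}\qquad P_\nu\Lb P_{\nu'}=0\ \text{ whenever }|\nu|\ne|\nu'| .
\end{equation}

Let $h\neq0$ be Hermitian with $\sigma h\sigma=\mu h$ for some $\mu>0$. We call
\[
\Lb_h^\dagger(\rho)=R\rho R^*-\tfrac12\{K,\rho\},\qquad R=h\sigma^{-1/2},\quad K=R^*R,
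\]
a \emph{reflection generator}. Since $h$ maps the $\lambda$-eigenspace of $\sigma$ into the $(\mu/\lambda)$-eigenspace, $h^2$ commutes with $\sigma$ and $K=h^2\sigma^{-1}$. Hence $\Lb_h^\dagger\sigma=0$ and $\Lb_h=\Lb_h^\sharp$. The map $\rho\mapsto R\rho R^*$ sends $\mset_\nu$ into $\mset_{-\nu}$, so \eqref{eq:srd} holds.

The next result does not require nonresonance.

\begin{prop}\label{prop:refl}
Let $\Lb=\Lb_0+\sum_i\Lb_{h_i}$ be primitive, where $\Lb_0$ is a generator with GNS-detailed balance and the $\Lb_{h_i}$ are reflection generators. Then the Lindblad equation is a gradient flow of $D_\alpha(\cdot\|\sigma)$ for every $\alpha>0$.
\end{prop}

\begin{proof}
SRD-detailed balance holds, so by Theorem~\ref{thm:single} we may assume $r>1$. The function $N$ is additive over the summands of $\Lb$. We show that each summand has $N(r/2)\ge0$, with equality only if its jump operators satisfy \eqref{eq:deg}. Lemma~\ref{lem:rigid} and Proposition~\ref{prop:crit} then finish the proof.

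For $\Lb_0$ in the form \eqref{eq:gns}, the jump operators are eigenvectors of $\Delta$ and $G$ commutes with $\sigma$. So $N$ depends only on $\re\zeta$, and Lemma~\ref{lem:N} applies.

For $\Lb_h$, we have $N(\zeta)=\|\phi(\zeta)\|_2^2-\tr(K\varrho)$. Write $h=U|h|$ with $U$ a unitary commuting with $h$. Since $K^s\sigma^s=|h|^{2s}$ and $R=UK^{1/2}$,
\begin{equation}\label{eq:key}
K^s\varrho^s\,\phi(s)=UK^{s+1/2}\varrho^{s+1/2},\qquad s>0 .
\end{equation}
Put $T_s=\tr(\varrho^{s/2}K^s\varrho^{s/2})^{1/s}$, so that $\|K^{s/2}\varrho^{s/2}\|_{2/s}=T_s^{s/2}$. The Araki--Lieb--Thirring inequality \cite{Araki} states that $T_s$ is nondecreasing in $s>0$. H\"older's inequality in \eqref{eq:key} at $s=r/2$ gives $T_{1+r}^{1+r}\le T_r^r\,\|\phi(r/2)\|_2^2$. Therefore
\[
\|\phi(r/2)\|_2^2\ge T_{1+r}\ge T_2=\|K\varrho\|_1\ge\tr(K\varrho),
\]
that is, $N(r/2)\ge0$.

If equality holds, then $\|K\varrho\|_1=\tr(K\varrho)$. So $B=K\varrho$ is positive semidefinite, and $K$ commutes with $\varrho$. The range of $h$ then reduces $\varrho$ and $\sigma$, and $\phi$ is supported on it. On that range, \eqref{eq:key} and analytic continuation give $\phi(\zeta)=B^{-\zeta}UB^{\zeta+1/2}$. Thus $N$ depends only on $\re\zeta$, and Lemma~\ref{lem:N} gives \eqref{eq:deg}.
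\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:srd}]
Necessity is Proposition~\ref{prop:crit}. For sufficiency, we show that \eqref{eq:srd} forces the form in Proposition~\ref{prop:refl}.

Let $\Pi_k$ be the spectral projection of $\sigma$ for $\lambda_k$. Split $\mset$ into $\mset_0$ and the spaces $\mset^{kl}=\Pi_k\mset\Pi_l+\Pi_l\mset\Pi_k$, $k<l$. In an eigenbasis with $\sigma=\diag(s_i)$, expand $\Lb^\dagger(\rho)=\sum c_{ab}E_a\rho E_b^*$. For $a=(j,i)$ and $b=(j',i')$, the coefficient $c_{ab}$ is the $(j,j')$ entry of $\Lb^\dagger(E_{ii'})$. By \eqref{eq:srd}, it vanishes unless $s_j/s_{j'}=(s_i/s_{i'})^{\pm1}$. By nonresonance, this leaves three possibilities:
\[
(s_j,s_i)=(s_{j'},s_{i'}),\qquad(s_j,s_{j'})=(s_i,s_{i'}),\qquad(s_j,s_{j'})=(s_{i'},s_i).
\]
In each case $E_a$ and $E_b$ lie in the same summand of $\mset$. So $c$ is block diagonal, and accordingly $\Lb^\dagger=\Phi_0+\sum_{k<l}\Phi_{kl}$. Each $\Phi_{kl}$ is completely positive, because $\mset^{kl}$ consists of traceless matrices.

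As in the description of KMS generators in \cite{FU}, consider the antilinear involution $JR=\sigma^{1/2}R^*\sigma^{-1/2}$. It preserves each summand of $\mset$. The condition $\Lb=\Lb^\sharp$ says that $\Lb^\dagger(\rho)=\sum\bar c_{ab}(JE_a)\rho(JE_b)^*$. Hence, if $\{R\}$ is a Kraus family for $\Phi_{kl}$, then so is $\{JR\}$. So is the family of all $(R+JR)/2$ and $(R-JR)/2i$.

These last operators are fixed by $J$. They therefore have the form $h\sigma^{-1/2}$ with $h=h^*\in\mset^{kl}$, and then $\sigma h\sigma=\lambda_k\lambda_lh$. Subtracting the corresponding reflection generators from $\Lb^\dagger$ leaves
\[
\Lb_0^\dagger=\Phi_0+\tfrac12\{K,\cdot\}\qquad\text{with }K=K^*\in\mset_0 .
\]
This map has traceless values, commutes with $\Delta$, and satisfies $\Lb_0=\Lb_0^\sharp$. On traceless matrices its coefficient form agrees with that of $\Phi_0$, which is nonnegative there. So $\Lb_0$ is a generator with GNS-detailed balance, and Proposition~\ref{prop:refl} applies.

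For the last assertion, let $n=2$, let $\sigma\ne\unit/2$ be diagonal, and take $h=E_{12}+E_{21}$. By \eqref{eq:carre}, applied to $A$ and $A^*$, any $A\in\ker\Lb_h$ commutes with $R$ and $R^*$. It then commutes with $K=\sigma^{-1}$ and with $h$, so it is scalar. Thus $\Lb_h$ is primitive. It does not commute with $\Delta$, because $\Lb_h^\dagger(E_{12})$ has a nonzero $E_{21}$ component.
\end{proof}

\section{Conclusion and discussions}\label{sec:end}

Under GNS-detailed balance, the existence of a gradient flow structure for $D_{\alpha,z}$ is governed by convexity in the first argument. For sandwiched divergences, we have identified the exact detailed balance condition at each order $\alpha\ge1/2$, and for two copies at each order $\alpha\ne2$. Three questions remain.

\begin{enumerate}
\item (\emph{The orders $1/3\le\alpha<1/2$}). We do not know whether $\alpha$-detailed balance is sufficient in this range. Our counterexample needs the function \eqref{eq:sub} to decay faster than $1/a$, which happens exactly for $\alpha<1/3$.

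\item (\emph{Resonant stationary states}). For arbitrary $\sigma$, SRD-detailed balance gives a gradient flow structure for all $\alpha\ge1/2$. It gives one for all $\alpha>0$ when the generator has the form in Proposition~\ref{prop:refl}. Whether it always suffices below $1/2$ is open.

\item (\emph{Transport distances}). The operator \eqref{eq:onsager} defines a Riemannian distance on $\dset$ for each $(\alpha,z)$ in \eqref{eq:region}. We have not studied its behavior at the boundary, or the geodesic convexity of $D_{\alpha,z}$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AD} K. M. R. Audenaert and N. Datta, $\alpha$-$z$-R\'enyi relative entropies, J. Math. Phys. 56, 022202 (2015).
\bibitem{CM17} E. A. Carlen and J. Maas, Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance, J. Funct. Anal. 273, 1810--1869 (2017).
\bibitem{MM} M. Mittnenzweig and A. Mielke, An entropic gradient structure for Lindblad equations and couplings of quantum systems to macroscopic models, J. Stat. Phys. 167, 205--233 (2017).
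\bibitem{CLL} Y. Cao, J. Lu and Y. Lu, Gradient flow structure and exponential decay of the sandwiched R\'enyi divergence for primitive Lindblad equations with GNS-detailed balance, J. Math. Phys. 60, 052202 (2019); arXiv:1810.00906.
\bibitem{LL} B. Li and J. Lu, Interpolation between modified logarithmic Sobolev and Poincar\'e inequalities for quantum Markovian dynamics, arXiv:2207.06422.
\bibitem{BM} M. Brooks and J. Maas, Characterisation of gradient flows for a given functional, arXiv:2209.11149.
\bibitem{Zhang} H. Zhang, From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture, Adv. Math. 365, 107053 (2020).
\bibitem{WRTT} K. Watanabe, B. Regula, M. Tomamichel and R. Takagi, Reliability of asymptotic work extraction, arXiv:2606.06318.
\bibitem{CM20} E. A. Carlen and J. Maas, Non-commutative calculus, optimal transport and functional inequalities in dissipative quantum systems, J. Stat. Phys. 178, 319--378 (2020).
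\bibitem{CL} E. A. Carlen and E. H. Lieb, A Minkowski type trace inequality and strong subadditivity of quantum entropy II: convexity and concavity, Lett. Math. Phys. 83, 107--126 (2008).
\bibitem{Hiai} F. Hiai, Concavity of certain matrix trace and norm functions, Linear Algebra Appl. 439, 1568--1589 (2013).
\bibitem{Beigi} S. Beigi, Sandwiched R\'enyi divergence satisfies data processing inequality, J. Math. Phys. 54, 122202 (2013).
\bibitem{Wang} L. Wang, Sharp $L_p$-regularity for quantum Markov semigroups, arXiv:2611.21411.
\bibitem{Wu} J. Wu, Quantum reverse hypercontractivity for KMS-symmetric quantum Markov semigroups, arXiv:2610.00242.
\bibitem{FU} F. Fagnola and V. Umanit\`a, Generators of KMS symmetric Markov semigroups on $\mathcal{B}(\mathsf{h})$: symmetry and quantum detailed balance, arXiv:0908.0967.
\bibitem{AC} \'E. Amorim and E. A. Carlen, Complete positivity and self-adjointness, arXiv:2009.05850.
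\bibitem{GKS} V. Gorini, A. Kossakowski and E. C. G. Sudarshan, Completely positive dynamical semigroups of $N$-level systems, J. Math. Phys. 17, 821--825 (1976).
\bibitem{Alicki} R. Alicki, On the detailed balance condition for non-Hamiltonian systems, Rep. Math. Phys. 10, 249--258 (1976).
\bibitem{Lieb} E. H. Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture, Adv. Math. 11, 267--288 (1973).
\bibitem{Ando} T. Ando, Concavity of certain maps on positive definite matrices and applications to Hadamard products, Linear Algebra Appl. 26, 203--241 (1979).
\bibitem{Araki} H. Araki, On an inequality of Lieb and Thirring, Lett. Math. Phys. 19, 167--170 (1990).
\end{thebibliography}

\end{document}
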